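# Tractability of all integrated Brownian motions: the Wiener process is the hardest, but the Euler process is not the easiest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion can be integrated $r$ times in $2^r$ ways, by starting each integral at $0$ or at $1$. Lifshits, Papageorgiou and Woźniakowski characterized the tractability of average case approximation for tensor products of two of these processes, the Euler and the Wiener integrated process. They asked about the others, and whether these two are the easiest and the hardest. We give necessary and sufficient tractability conditions, and the exact exponent of strong polynomial tractability, for all choices of endpoints. The exponent was open even in the Wiener case. The Wiener process is indeed the hardest. The Euler process is not the easiest: the optimal smoothness threshold is $\ln k/(2\ln 4)$, whereas Euler's is $\ln k/(2\ln 3)$.

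## 1. Setting and previous results

On $L_2[0,1]$ let $V_0f(t)=\int_0^tf$ and $V_1f(t)=\int_t^1f$, so that $V_1=V_0^*$. For a *word* $w\in\{0,1\}^n$ put
$$T_w=V_{w_n}\cdots V_{w_1},\qquad C_w=T_wT_w^*.$$
Let $s_1\ge s_2\ge\dots$ be the singular values of $T_w$, and $\lambda_j=s_j^2$ the eigenvalues of $C_w$.

If $W$ is Brownian motion, the process $V_{\alpha_r}\cdots V_{\alpha_1}W$ of [GHT] has covariance operator $C_w$, where $w=(0,\alpha_1,\dots,\alpha_r)$ and $n=r+1$. The *Wiener* word is $00\dots0$ and the *Euler* word is $0101\dots$. Exchanging the two letters amounts to the reflection $t\mapsto1-t$ and preserves the spectrum.

Fix integers $0\le r_1\le r_2\le\dots$. A *scheme* is an arbitrary sequence of words $w^k$ of lengths $r_k+1$. Consider the centered Gaussian field on $[0,1]^d$ with covariance operator $C_{w^1}\otimes\dots\otimes C_{w^d}$. Let $\pi_{d,1}\ge\pi_{d,2}\ge\dots$ be the eigenvalues of this operator divided by its trace. The least number of linear functionals needed to reduce the initial average $L_2$ error by a factor $\varepsilon\in(0,1)$ is
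$$N(\varepsilon,d)=\min\Big\{N:\ \sum_{j>N}\pi_{d,j}\le\varepsilon^2\Big\};$$
see [NW, Chapter 6]. Write $L_d=1+\ln d$. The scheme is

- *polynomially tractable* (PT) if $N(\varepsilon,d)\le Cd^q\varepsilon^{-p}$ for some $C,p,q$;
- *strongly polynomially tractable* (SPT) if this holds with $q=0$;
- *quasi-polynomially tractable* (QPT) if $\ln N(\varepsilon,d)\le CL_d(1+\ln\varepsilon^{-1})$;
- *$(s,t)$-weakly tractable* if $\ln N(\varepsilon,d)=o(\varepsilon^{-s}+d^t)$ as $\varepsilon^{-1}+d\to\infty$.

Weak tractability is the case $s=t=1$. Uniform weak tractability means $(s,t)$-weak tractability for all $s,t>0$. The *exponent* $p^*$ is the infimum of $p$ in the definition of SPT, with $p^*=\infty$ if SPT fails. Put
$$a=\liminf_{k\to\infty}\frac{r_k}{\ln k},\qquad \sigma=\liminf_{k\to\infty}\frac{\ln(r_k+1)}{\ln k},$$
$$\Pi(x)=\max\Big\{\frac2{2r_1+1},\frac2{x-1}\Big\}\quad(1<x\le\infty),\qquad \Pi(x)=\infty\quad(x\le1).$$

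**Previous results.** Lifshits, Papageorgiou and Woźniakowski [LPW] characterized weak tractability, QPT, PT and SPT for the Euler and Wiener schemes. In both cases PT and SPT coincide.

For the Euler scheme they proved $p^*=\Pi(a\ln9)$. For the Wiener scheme they proved that SPT holds iff $\sigma>1/2$. For $r_k=k^\sigma$ they obtained
$$\Pi(2\sigma)\le p^*\le\max\Big\{3,\frac2{2\sigma-1}\Big\},$$
which determines $p^*$ only for $\sigma\le5/6$. For Wiener words they showed $\lambda_2/\lambda_1\asymp n^{-2}$, but they bounded $\sum_{j\ge2}(\lambda_j/\lambda_2)^\tau$ uniformly in $n$ only for $\tau>3/5$. They posed the problem of treating the other words, and of deciding whether Euler is the easiest and Wiener the hardest.

Siedlecki [S1, S2] and Chen, Wang and Zhang [CWZ] characterized uniform weak and $(s,t)$-weak tractability for the same two schemes. Khartov [K] studied the asymptotics of the complexity for Euler schemes. Guo and Wang [GW] treated the worst case setting. Their Wiener exponent depends on the true threshold that should replace $3/5$, which they left open. I know of no earlier tractability result for general words.

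## 2. New results

Constants $c,C$, and those implicit in $O$ and $\asymp$, are absolute unless a dependence is indicated. Tractability turns out to be governed by one number for each word,
$$\delta(w)=1-\frac{\operatorname{tr}C_w^2}{(\operatorname{tr}C_w)^2}.$$
Formula (10) below expresses it by finite-dimensional integrals of piecewise polynomials.

**Theorem 1 (all schemes).** For any scheme put $\delta_k=\delta(w^k)$,
$$E_d=\sum_{k\le d}\delta_k\ln\frac1{\delta_k},\qquad \tau_*=\inf\Big\{\tau>0:\sum_k\delta_k^\tau<\infty\Big\}.$$

(a) SPT holds iff $\tau_*<1$, and then
$$p^*=\max\Big\{\frac2{2r_1+1},\frac{2\tau_*}{1-\tau_*}\Big\}.$$

(b) PT holds iff $\sup_dL_d^{-1}\sum_{k\le d}\delta_k^\tau<\infty$ for some $\tau\in(0,1)$.

(c) For all $\varepsilon$ and $d$,
$$\ln N(\varepsilon,d)\le CE_d+CL_d(1+\ln\varepsilon^{-1}),\qquad \ln N(\tfrac12,d)\ge cE_d-CL_d .$$
Hence QPT holds iff $\sup_d E_d/L_d<\infty$, and $(s,t)$-weak tractability holds iff $E_d=o(d^t)$. Weak tractability holds iff $r_k\to\infty$.

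The next theorem reads off the size of $\delta$ from the word. A *run* is a maximal block of equal letters, and a *singleton* is a run of length one. If $w$ has run lengths $m_1,\dots,m_\ell$, extend them to the cyclic sequence
$$(m_1,\dots,m_K)=(m_1,\dots,m_\ell,m_\ell,\dots,m_1),\qquad K=2\ell,$$
with indices modulo $K$. Define
$$\Lambda=\sum_{i=1}^K\ln(m_i+1),\qquad S=\sum_{i:\,m_i=1}\ln\binom{m_{i-1}+m_{i+1}}{m_{i-1}}.$$
Let $w_{n,p}$ consist of the first $n$ letters of the periodic sequence $0^{p-1}1\,0^{p-1}1\dots$. The Euler word is $w_{n,2}$.

**Theorem 2 (size of $\delta$).** Let $w$ have length $n$.

(a) $2\cdot16^{-n}\le\delta(w)\le Cn^{-2}$.

(b) If $w$ has no singleton, then $\delta(w)=e^{O(K)}\prod_{i=1}^K m_i/(m_i+m_{i+1})^2$. In particular $\delta(0^n)\asymp n^{-2}$.

(c) For every word, $\ln(1/\delta(w))=S+O(\Lambda)$ and $\ln(1/\delta(w))\asymp S+\Lambda$.

(d) If $p=\lceil\sqrt n\,\rceil+1$, then $\delta(w_{n,p})=16^{-n}e^{O(\sqrt n\ln(n+1))}$.

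(e) $\delta(w_{n,6})\le C\,(9.5)^{-n}$.

For comparison, the Euler word has $\delta\asymp9^{-n}$. Theorems 1 and 2 answer the question of [LPW].

**Theorem 3 (hardest and easiest schemes).** Fix $(r_k)$.

(a) The Wiener scheme has $p^*=\Pi(2\sigma)$.

(b) The Wiener scheme is the hardest. If it has one of the tractability properties above, then so does every scheme. Every scheme satisfies $p^*\le\Pi(2\sigma)$.

(c) Every scheme satisfies $p^*\ge\Pi(a\ln16)$, with equality for the words in Theorem 2(d). Thus some scheme is SPT if and only if
$$\liminf_{k\to\infty}\frac{r_k}{\ln k}>\frac1{2\ln4}.$$

(d) The Euler scheme is not the easiest even among periodic schemes. The scheme with period $000001$ has $p^*\le\Pi(a\ln9.5)$.

As in [LPW], "hardest" and "easiest" refer to tractability conditions and exponents. We do not claim a comparison for each individual pair $(\varepsilon,d)$.

For example, let $r_k=\lfloor0.45\ln k\rfloor$. Then $0.45\ln9<0.99$ and $0.45\ln9.5>1$. So the Euler scheme has $N(\frac12,d)\ge\exp(d^{0.01})$ for large $d$, while the scheme of period six has complexity bounded independently of $d$. For the Wiener scheme with $r_k=k^2$, the earlier bounds gave $2/3\le p^*\le3$, and the true value is $2/3$.

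The analytic basis is the following estimate. It removes the restriction $\tau>3/5$ and holds for all words.

**Theorem 4 (uniform eigenvalue bound).** For every $\tau>0$ there is $C_\tau$ such that every word of length $n>1/(2\tau)$ satisfies
$$\sum_{j\ge2}(\lambda_j/\lambda_1)^\tau\le C_\tau n^{-2\tau}.$$

The series diverges for $n\le1/(2\tau)$, and Wiener words attain the order $n^{-2\tau}$.

## 3. Proof of Theorem 4

Throughout, $x_+^0$ means $\mathbf 1_{\{x>0\}}$. The operator $V_0^m$ has kernel $(t-u)_+^{m-1}/(m-1)!$.

For the Euler word, $C_w$ is $(V_0V_1)^n$ or $(V_1V_0)^n$, so $s_j=(\pi(j-\frac12))^{-n}$. Since $V_0+V_1$ has rank one, any $T_w$ differs from plus or minus the Euler operator of the same length by an operator of rank at most $n$. Hence
$$c_nj^{-n}\le s_j\le C_nj^{-n}.\tag{1}$$
The task is to obtain uniformity in $n$.

**Lemma 5.** For a word of length $n$ with $\ell$ runs,
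$$\frac{s_2}{s_1}\le\prod_{i=1}^\ell\frac1{m_i+1}=e^{-\Lambda/2}\le\min\Big\{\frac1{n+1},\,2^{-\ell}\Big\}.$$

*Proof.* Let $h\ge0$ be continuous and nonincreasing with $h(0)>0$, and put $H_i=V_0^ih$. We first prove a one-dimensional inequality of Brunn–Minkowski type:
$$(i+1)H_{i+1}H_{i-1}\le iH_i^2\qquad(i\ge1).\tag{2}$$
For $i=1$ we have $H_1(x)^2=2\int_0^xH_1h\ge2h(x)H_2(x)$. If (2) holds for $i$, then $g=H_iH_{i+1}^{-i/(i+1)}$ is nonincreasing on $(0,1]$. Therefore
$$g(x)H_{i+2}(x)\le\int_0^xgH_{i+1}=\frac{i+1}{i+2}H_{i+1}(x)^{(i+2)/(i+1)},$$
which is (2) for $i+1$.

Let $\varphi$ be Lipschitz. For $x>0$,
$$\Phi(x):=\frac{V_0^m(h\varphi)(x)}{H_m(x)}=\mathbb E\,\varphi(Y_x),$$
where $Y_x$ has density proportional to $(x-y)_+^{m-1}h(y)$. For $x<x'$ the ratio $(x-y)_+^{m-1}/(x'-y)^{m-1}$ is nonincreasing in $y\in[0,x')$. So we can couple the variables with $Y_x\le Y_{x'}$, and
$$|\Phi(x')-\Phi(x)|\le\operatorname{Lip}(\varphi)\,(\mathbb EY_{x'}-\mathbb EY_x).$$
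Now $\mathbb EY_x=x-mH_{m+1}(x)/H_m(x)$. By (2), its derivative is
$$1-m+m\frac{H_{m+1}H_{m-1}}{H_m^2}\le\frac1{m+1}.$$
Thus $\operatorname{Lip}\Phi\le\operatorname{Lip}(\varphi)/(m+1)$. The new weight $H_m$ is nondecreasing, so the reflected statement applies to a following power of $V_1$.

The operator $C_w^q$ is an alternating product of powers of $V_0$ and $V_1$, whose exponents go $q$ times around the cycle $m_1,\dots,m_K$. Starting with $h=1$ and iterating, we get
$$C_w^q\varphi=\varphi_q\cdot C_w^q1,\qquad \operatorname{Lip}\varphi_q\le e^{-q\Lambda}\operatorname{Lip}\varphi .$$
The eigenfunctions of $C_w$ are Lipschitz. Hence all unit vectors in the span of the first two have Lipschitz constant at most some $L=L(w)$. Choose such a vector $\varphi$ orthogonal to $C_w^q1$. Then
$$\lambda_2^q\le\langle C_w^q\varphi,\varphi\rangle=\big\langle(\varphi_q-\varphi_q(\tfrac12))\,C_w^q1,\ \varphi\big\rangle\le Le^{-q\Lambda}\lambda_1^q .$$
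Taking $q$-th roots and letting $q\to\infty$ gives $\lambda_2\le e^{-\Lambda}\lambda_1$. ∎

The next lemma extends the rank one and rank two approximations of [LPW] to every rank, and to a run inside an arbitrary word.

**Lemma 6.** If $w$ has a run of length $\nu+1$ with $\nu\ge2$, then
$$\frac{s_{J+1}}{s_1}\le2\binom\nu J^{-1}\qquad(1\le J\le\nu).$$

*Proof.* By reflection we may write $T_w=AV_0^{\nu+1}B$. Here $A$ is the identity or $A'V_1$, and $B$ is the identity or $V_1B'$. All these operators preserve positivity.

Put $p_i(u)=u^i(1-u)^{\nu-i}$ and $\tilde p_i(t)=p_i(1-t)$. Write $t-u=x-y$ with $x=t(1-u)$ and $y=(1-t)u$. Taylor's formula for $y\mapsto(x-y)_+^\nu$ gives
$$\Big|(t-u)_+^\nu-\sum_{i<J}(-1)^i\binom\nu i\tilde p_i(t)p_i(u)\Big|\le\binom\nu J\tilde p_J(t)p_J(u).$$
By positivity, $\nu!\,T_w$ therefore differs from an operator $F_J$ of rank at most $J$ by at most
$$\binom\nu J\|A\tilde p_J\|\,\|B^*p_J\|$$
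in norm. Moreover $\|F_1\|=\|A\tilde p_0\|\,\|B^*p_0\|$.

We claim that $\|B^*p_J\|\le\binom\nu J^{-1}\|B^*p_0\|$. If $B$ is the identity, this follows from
$$\|p_J\|^2/\|p_0\|^2=\binom{2\nu}{2J}^{-1}\le\binom\nu J^{-2}.$$
Otherwise $B^*=B'^*V_0$. Since $p_J/p_0$ is increasing, so is $V_0p_J/V_0p_0$, and its value at $1$ is $\binom\nu J^{-1}$. Positivity of $B'^*$ gives the claim. The reflected argument gives $\|A\tilde p_J\|\le\binom\nu J^{-1}\|A\tilde p_0\|$. Hence
$$\|\nu!\,T_w-F_J\|\le\binom\nu J^{-1}\|F_1\|.$$
This bounds $\nu!\,s_{J+1}$. The case $J=1$ also gives $\nu!\,s_1\ge(1-1/\nu)\|F_1\|\ge\|F_1\|/2$. ∎

**Lemma 7.** For integers $M\ge1$ and $n\ge M+2$, we have $s_j/s_1\le C_M\,n^{M+2}j^{-M}$.

*Proof.* The number $\langle T_w1,1\rangle$ is the volume of the set of points in $[0,1]^{n+1}$ whose coordinates have up-down pattern $w$. It equals $\beta(w)/(n+1)!$, where $\beta(w)$ counts the permutations with that pattern. Adding a letter at either end cannot decrease $\beta$, since one can append a new largest or smallest entry.

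Write $T_w=UT'$, where $U$ consists of $M$ factors, and write $T'=V_iT_vV_{i'}$. Here $v$ is a possibly empty subword of length $n-M-2$. The kernels of $V_i$ and $V_{i'}$ lie between $0$ and $1$. So the kernel of $T'$, and hence its norm, is at most
$$\langle T_v1,1\rangle\le(n+1)^{M+2}\langle T_w1,1\rangle\le(n+1)^{M+2}s_1.$$
Now use $s_j\le s_j(U)\|T'\|$ and apply (1) to $U$. ∎

*Proof of Theorem 4.* Fix an integer $M>1/\tau$ and put $J=2(M+4)$. Let $n$ be large in terms of $M$. A word has either at least $\sqrt n$ runs or a run longer than $\sqrt n$. By Lemma 5 in the first case and Lemma 6 in the second,
$$s_j/s_1\le C_Mn^{-M-4}\qquad(j>J).$$
Multiplying by the bound of Lemma 7 gives
$$\lambda_j/\lambda_1\le C_Mn^{-2}j^{-M}\qquad(j>J).$$
By Lemma 5 the same bound holds for $2\le j\le J$, with a larger constant. Raise it to the power $\tau$ and sum. Only finitely many shorter words remain, and (1) handles those with $n>1/(2\tau)$. ∎

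## 4. Proof of Theorem 1

For a word put
$$\pi_j=\lambda_j/\operatorname{tr}C_w,\qquad \rho=1-\pi_1,\qquad Z_w(\tau)=\sum_j\pi_j^\tau.$$
Since $\pi_1^2\le\sum_j\pi_j^2\le\pi_1$, we have $\rho\le\delta\le1-(1-\rho)^2$. Also $\rho/(1-\rho)=\sum_{j\ge2}\lambda_j/\lambda_1$. Theorem 4 with $\tau=1$ and $\tau=3/4$ therefore gives
$$0<\rho\le\delta\le2\rho\le Cn^{-2},\qquad \sup_w\delta(w)<1,\qquad \kappa:=\sup_wZ_w(\tfrac34)<\infty.\tag{3}$$
In particular, $\delta\ln(1/\delta)\asymp\rho\ln(1/\rho)\asymp\rho\ln(e\kappa/\rho)$.

For $0<\eta<1/4$, Bernoulli's inequality for $\pi_1$ and Hölder's inequality for the other terms give
$$Z_w(1-\eta)\le1-(1-\eta)\rho+\rho\,(\kappa/\rho)^{4\eta}.\tag{4}$$
For $0<\tau<1$, subadditivity of $x^\tau$ and (3) give
$$Z_w(\tau)\ge1-\rho+\rho^\tau\ge\exp(c_\tau\delta^\tau).\tag{5}$$

Let $Z_d(\tau)=\sum_j\pi_{d,j}^\tau=\prod_{k\le d}Z_{w^k}(\tau)$. We use three standard estimates (compare [NW, LPW2, CWZ]) and recall their proofs.

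First, for $0<\tau<1$,
$$N(\varepsilon,d)\le\big(Z_d(\tau)\,\varepsilon^{-2\tau}\big)^{1/(1-\tau)}.\tag{6}$$
Indeed, at most $Z_d(\tau)\theta^{-\tau}$ of the $\pi_{d,j}$ exceed $\theta$, and the others sum to at most $Z_d(\tau)\theta^{1-\tau}$. Choose $\theta$ so that the latter quantity is $\varepsilon^2$.

Second, Hölder's inequality applied to the largest $N(\varepsilon,d)$ terms gives, for $\eta>0$,
$$(1-\varepsilon^2)^{1+\eta}\le N(\varepsilon,d)^\eta\,Z_d(1+\eta).\tag{7}$$

Third, suppose $N(\varepsilon,d)\le C_0d^q\varepsilon^{-p}$ with $p>0$ and $q\ge0$. Then $j\pi_{d,2j}\le\sum_{i>j}\pi_{d,i}\le(C_0d^q/j)^{2/p}$. Consequently
$$\sup_d\,d^{-2q\tau/p}Z_d(\tau)<\infty\quad\text{whenever }\tau<1\text{ and }\frac{2\tau}{1-\tau}>p.\tag{8}$$

**(a)** Suppose $N(\varepsilon,d)\le C_0\varepsilon^{-p}$. Every $\tau$ as in (8) satisfies $\sum_k\delta_k^\tau<\infty$ by (5), and $\tau>1/(2r_1+2)$ by (1). This proves necessity and the lower bound on $p^*$.

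Conversely, let $\max\{\tau_*,1/(2r_1+2)\}<\tau<1$, and choose $\gamma>0$ with $\tau-\gamma>\tau_*$. Then $\delta_k\to0$. There are only finitely many words of each length, so $r_k\to\infty$. For all large $k$, Theorem 4 thus applies with exponent $\gamma$. Since $\pi_j\le\delta$ for $j\ge2$, it gives
$$Z_{w^k}(\tau)\le1+\delta_k^{\tau-\gamma}\sum_{j\ge2}\pi_j^\gamma\le1+C_\gamma\delta_k^{\tau-\gamma}.$$
The finitely many other factors are finite by (1). So $\sup_dZ_d(\tau)<\infty$, and (6) gives $p^*\le2\tau/(1-\tau)$.

**(b)** Necessity follows from (5) and (8). For sufficiency take $\eta=(1-\tau)/4$. By (4), $Z_{w^k}(1-\eta)\le1+\kappa\delta_k^\tau$. So $Z_d(1-\eta)$ grows at most polynomially in $d$, and (6) gives PT.

**(c)** Take $\eta=1/(8L_d)$; exponents of this size are also used in [LPW2].

If $\rho\ge d^{-2}$, then $4\eta\ln(\kappa/\rho)$ is bounded, and (4) gives
$$Z_w(1-\eta)\le1+C\eta\rho\ln(e\kappa/\rho).$$
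If $\rho<d^{-2}$, then (4) gives $Z_w(1-\eta)\le1+\sqrt{\kappa\rho}\le1+\sqrt\kappa/d$. Hence $\ln Z_d(1-\eta)\le C+C\eta E_d$, and (6) yields the upper bound.

For the lower bound we use
$$Z_w(1+\eta)\le1-\rho(1-\rho^\eta).$$
If $\rho\ge d^{-2}$, then $\eta\ln(1/\rho)\le1/4$, so $1-\rho^\eta\ge\frac12\eta\ln(1/\rho)$. The indices $k\le d$ with $\rho<d^{-2}$ contribute at most $1$ in total to the sum of the terms $\rho\ln(1/\rho)$. Therefore
$$-\ln Z_d(1+\eta)\ge\eta\,(cE_d-1),\tag{9}$$
and (7) yields the lower bound.

The criteria for QPT and $(s,t)$-weak tractability follow, because $L_d(1+\ln\varepsilon^{-1})=o(\varepsilon^{-s}+d^t)$. Finally, if $r_k\to\infty$, then $E_d=o(d)$ by (3). If $r_k$ is bounded, then $\delta_k$ takes finitely many values in $(0,1)$, and $E_d$ grows linearly. ∎

## 5. Proof of Theorem 2

### An integral formula

Let $Rf(t)=f(1-t)$ and $\Gamma_m=RV_0^m$. The kernel of $\Gamma_m$ is $(1-u-u')_+^{m-1}/(m-1)!$, and $V_1^mV_0^{m'}=\Gamma_m\Gamma_{m'}$. So, up to reflection and a cyclic shift of the factors, $C_w=\Gamma_{m_1}\cdots\Gamma_{m_K}$.

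We have
$$\delta=\frac{2\sum_{i<j}\lambda_i\lambda_j}{(\operatorname{tr}C_w)^2}=\frac{2\operatorname{tr}(\wedge^2C_w)}{(\operatorname{tr}C_w)^2}.$$
The exterior square is multiplicative. Its kernel on $\{u<v\}$ is the $2\times2$ determinant of the original kernel, the classical compound kernel [Ka]. For $\Gamma_m$ this determinant is $-D_m/((m-1)!)^2$, where
$$D_m(u,v;u',v')=(1-u-v')_+^{m-1}(1-v-u')_+^{m-1}-(1-u-u')_+^{m-1}(1-v-v')_+^{m-1}.$$
The trace of a product of $K\ge2$ Hilbert–Schmidt operators is the cyclic integral of their kernels. The signs cancel because $K$ is even, and the factorials cancel in the ratio. Thus
$$\delta(w)=2I_2/I_1^2,\tag{10}$$
where
$$I_1=\int_{[0,1]^K}\prod_{i=1}^K(1-u_{i-1}-u_i)_+^{m_i-1}\,du,$$
$$I_2=\int_{0<u_i<v_i<1}\ \prod_{i=1}^KD_{m_i}(u_{i-1},v_{i-1};u_i,v_i)\,du\,dv.$$
We say that run $i$ joins the *nodes* $i-1$ and $i$.

Put
$$P=(1-u-v')_+(1-v-u')_+,\qquad Q=(v-u)(v'-u').$$
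The identity $(1-u-v')(1-v-u')-(1-u-u')(1-v-v')=Q$ gives $D_m=P^{m-1}-(P-Q)_+^{m-1}$ for $m\ge2$. Since $P,Q\in[0,1]$,
$$P^{m-1}Q\le D_m\le\min\{P^{m-1},\,(m-1)P^{m-2}Q\}\qquad(m\ge2).\tag{11}$$
Directly from the definition,
$$D_1=\mathbf 1_{\{P>0,\ v+v'\ge1\}}.\tag{12}$$
In particular, all integrands are nonnegative.

Let $M_i=m_i+m_{i+1}$. The inequality $(1-x-y)_+\le(1-x)(1-y)$ gives $I_1\le\prod_i(M_i-1)^{-1}$. On the box $u_i<1/(4M_i)$, each factor in $I_1$ is at least $(1-1/(2m_i))^{m_i}\ge1/2$. Hence
$$I_1=e^{O(K)}\prod_iM_i^{-1}=e^{O(\Lambda)}.\tag{13}$$

### Part (a)

The upper bound is in (3). For the lower bound, restrict $I_2$ to $u_i<\frac12<v_i$ and substitute $u_i=x_i/2$, $v_i=(1+y_i)/2$. On this set
$$D_m=4^{1-m}(1-x-y')_+^{m-1}(1-y-x')_+^{m-1}.$$
Since $K$ is even, the variables split into the two cycles $x_1,y_2,x_3,\dots$ and $y_1,x_2,y_3,\dots$. Each cycle contributes $I_1$. The Jacobian is $4^{-K}$ and $\sum_i m_i=2n$, so $I_2\ge16^{-n}I_1^2$.

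### Part (b)

By (11) and $P\le(1-u)(1-v)(1-u')(1-v')$,
$$I_2\le\prod_im_i\iint_{0<u<v<1}(v-u)^2\big((1-u)(1-v)\big)^{M_i-4}\,du\,dv\le C^K\prod_im_iM_i^{-4}.$$
On the set $v_i<1/(4M_i)$, a run of length $m$ has $P-Q\ge(1-1/(2m))^2$. There
$$D_m\ge(m-1)Q(P-Q)^{m-2}\ge(m-1)Q/4.$$
Integration gives $I_2\ge c^K\prod_im_iM_i^{-4}$. Now use (10) and (13).

### Part (c)

We show that $I_2=e^{-S+O(\Lambda)}$. Put $z_i=1-v_i$. For a singleton $i$, write $b=m_{i-1}$ and $b'=m_{i+1}$.

*Upper bound.* By (11) and (12), the integrand is at most $\prod_i(z_{i-1}z_i)^{m_i-1}$. It vanishes unless $z_{i-1}+z_i\le1$ for every singleton $i$. Under this condition the binomial theorem gives
$$z_{i-1}^{\,b-1}z_i^{\,b'-1}\le\binom{b+b'-2}{b-1}^{-1}\le(b+b')^2\binom{b+b'}b^{-1}.$$
These two factors come from the right end of run $i-1$ and the left end of run $i+1$. So different singletons use different factors. Bounding all remaining factors by $1$ gives $I_2\le e^{-S+O(\Lambda)}$.

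*Lower bound.* Let $\zeta_1,\dots,\zeta_K$ be the largest numbers in $(0,1]$ such that, for every singleton $i$,
$$\zeta_{i-1}\le\frac b{b+b'},\qquad\zeta_i\le\frac{b'}{b+b'}.$$
Put $\theta_i=1/(8M_i)$ and restrict $I_2$ to the box
$$\zeta_i(1-2\theta_i)\le z_i\le\zeta_i(1-\theta_i),\qquad0<u_i\le\tfrac12\theta_i\zeta_{i-1}\zeta_{i+1}.$$
Its volume is $e^{-O(\Lambda)}$. On this box $v_i-u_i\ge\theta_i/2$, and
$$z_i-u_{i-1}\ge\zeta_i\Big(1-\frac1{2m_i}\Big),\qquad z_{i-1}-u_i\ge\zeta_{i-1}\Big(1-\frac1{2m_i}\Big).$$
For a singleton we also have $z_{i-1}+z_i\le1$, so $D_1=1$. For every other run, (11) gives
$$D_{m_i}\ge\tfrac1{16}\,\theta_{i-1}\theta_i\,(\zeta_{i-1}\zeta_i)^{m_i-1}.$$
At an end of a run of length at least two, at most one constraint is imposed on $\zeta$. Therefore
$$\prod_i(\zeta_{i-1}\zeta_i)^{m_i-1}=\prod_{\text{singletons}}\Big(\frac b{b+b'}\Big)^{b-1}\Big(\frac{b'}{b+b'}\Big)^{b'-1}\ge\prod_{\text{singletons}}\frac1{(b+b'+1)\binom{b+b'}b}.$$
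The last step uses that $b$ is the mode of the binomial distribution with parameters $b+b'$ and $b/(b+b')$. Hence $I_2\ge e^{-S-O(\Lambda)}$.

With (10) and (13), this proves $\ln(1/\delta)=S+O(\Lambda)$. Next, by (3) and Lemma 5,
$$\delta\le2\sum_{j\ge2}\pi_j\le2\kappa\pi_2^{1/4}\le2\kappa e^{-\Lambda/4}.$$
Since $\sup_w\delta<1$, we get $\ln(1/\delta)\ge c\Lambda$. The two estimates together give $\ln(1/\delta)\asymp S+\Lambda$.

### Part (d)

Here $K=O(\sqrt n)$, so $\Lambda=O(\sqrt n\ln(n+1))$. The cycle contains $2n/p-O(1)$ singletons that lie between two runs of length $p-1$. Each contributes $\ln\binom{2p-2}{p-1}=p\ln4-O(\ln p)$ to $S$. Thus
$$S\ge n\ln16-O(\sqrt n\ln(n+1)).$$
Part (c) gives the upper bound on $\delta$, and part (a) gives the lower bound.

### Part (e)

Call a run *good* if it has length $5$ and both its neighbours in the cycle are singletons. There are $n/3+O(1)$ good runs, and no two share a node. All but $O(1)$ of the other runs are singletons between two good runs.

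Restrict $I_1$ to $u_i<1/2$ for all $i$. Each singleton contributes $1$, and each good run contributes
$$\int_0^{1/2}\!\!\int_0^{1/2}(1-u-u')^4\,du\,du'=\frac{31}{960}.$$
The remaining $O(1)$ nodes contribute at least a positive constant. So $I_1\ge c\,(31/960)^{n/3}$.

In $I_2$, write $z=1-v$. Bound $D_1$ by $\mathbf 1_{\{z+z'\le1\}}$. For a good run, bound $D_5$ by $(z'-u)_+^4(z-u')_+^4$. Bound all other factors by $1$. Integrating over the variables $u$ gives at most $(zz')^5/25$ for each good run. Each singleton between two good runs then contributes
$$\iint_{z,z'\ge0,\ z+z'\le1}(zz')^5\,dz\,dz'=\frac{(5!)^2}{12!}=\frac1{33264}.$$
Hence $I_2\le C\,(25\cdot33264)^{-n/3}$. Finally,
$$25\cdot33264\cdot\Big(\frac{31}{960}\Big)^2=924\Big(\frac{31}{32}\Big)^2>867>9.5^3,$$
and (10) gives $\delta\le C\,(9.5)^{-n}$. ∎

## 6. Proof of Theorem 3, and two consequences

Let $x_k\in(0,1]$ be nonincreasing and let $\xi=\liminf_k\ln(1/x_k)/\ln k$. Then
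$$\inf\Big\{\tau>0:\sum_kx_k^\tau<\infty\Big\}=1/\xi.\tag{14}$$
Indeed, $\tau\xi>1$ implies convergence. Conversely, convergence implies that $kx_k^\tau$ is bounded, so $\tau\xi\ge1$. Note also that Theorem 1(a) says $p^*=\Pi(1/\tau_*)$ in all cases.

**(a)** For the Wiener scheme, $\delta_k\asymp(r_k+1)^{-2}$ by Theorem 2(b). By (14), $1/\tau_*=2\sigma$.

**(b)** By Theorem 2(a) and (b), $\delta(w)\le C\delta(0^n)$ for every word of length $n$. By (3), $\delta\ln(1/\delta)\asymp\delta\ln(e/\delta)$. The function $x\ln(e/x)$ is increasing and concave on $[0,1]$ and vanishes at $0$. So $E_d$ and $\sum_{k\le d}\delta_k^\tau$ are at most constant multiples of their Wiener counterparts. Apply Theorem 1.

**(c)** Theorem 2(a) and (14) give $1/\tau_*\le a\ln16$ for every scheme. The words of Theorem 2(d) satisfy $\delta_k\le C_\gamma\gamma^{-r_k}$ for every $\gamma\in(1,16)$. For them $1/\tau_*\ge a\ln\gamma$, and we let $\gamma\uparrow16$.

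**(d)** Theorem 2(e) and (14) give $1/\tau_*\ge a\ln9.5$. ∎

**Corollary 8.** For general schemes, PT does not imply SPT.

*Proof.* Let $r_k=i$ for $2^i\le k<2^{i+1}$. Use the Wiener word for the first $i$ indices of this block and the Euler word for the others. Each block contributes $O(1)$ to $\sum_k\delta_k^{1/2}$, so PT holds by Theorem 1(b). But $\sum_k\delta_k\ge c\sum_ii/(i+1)^2=\infty$, so SPT fails by Theorem 1(a). ∎

The second consequence settles the question left open in [GW]. It concerns worst case $L_2$ approximation, with the normalized error criterion, on the reproducing kernel Hilbert space of the Wiener scheme.

**Corollary 9.** For the Wiener scheme, $\sup_k\sum_{j\ge2}\big(\lambda_j(w^k)/\lambda_2(w^k)\big)^\tau$ is finite iff $\tau>1/(2r_1+2)$. If $\sigma>0$, the worst case exponent of strong polynomial tractability is
$$\max\Big\{\frac1{r_1+1},\frac1\sigma\Big\}.$$

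*Proof.* For Wiener words, $\lambda_2/\lambda_1\asymp n^{-2}$ by [LPW]. By Theorem 4 and (1), the sum $\sum_{j\ge2}(\lambda_j/\lambda_1)^\tau$ is therefore comparable to $n^{-2\tau}$ when $n>1/(2\tau)$, with constants depending on $\tau$. It is infinite otherwise. This proves the first claim.

By [NW, Theorem 5.2], the worst case exponent is the infimum of $2\tau$ over those $\tau>0$ for which
$$\prod_{k=1}^\infty\sum_{j\ge1}\big(\lambda_j(w^k)/\lambda_1(w^k)\big)^\tau<\infty.$$
This condition means that $\tau>1/(2r_1+2)$ and $\sum_k(r_k+1)^{-2\tau}<\infty$. Apply (14). ∎
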